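\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}

\title{Fractional and integer clique factors in weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the weighted Hajnal--Szemer\'edi conjecture of Balogh, Kemkes, Lee and Young for all clique sizes, in an exact form. Let $n$ be a sufficiently large multiple of $r$, and give the edges of $K_n$ weights from $[0,1]$. If every vertex has weighted degree at least $n/r-1+t(n-n/r)$, then there is a $K_r$-factor in which every clique has average edge weight at least $t$. This bound is best possible for all $t\in(0,1]$. We obtain a corresponding result for smaller tilings. The proof first solves the fractional problem by linear programming duality, and then passes to integer tilings.
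\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Heavy factors in graphs with large weighted degrees}

A \emph{weighting} of $K_n$ is a function $w:E(K_n)\to[0,1]$. The \emph{weighted degree} of a vertex is the total weight of the edges containing it, and $\delta(w)$ denotes the minimum weighted degree. Given an integer $r\geq2$ and $t\in(0,1]$, a copy of $K_r$ is \emph{heavy} if its edges have total weight at least $t\binom r2$. A \emph{heavy tiling} is a set of vertex-disjoint heavy copies of $K_r$, and its \emph{size} is the number of these copies. A \emph{heavy factor} is a heavy tiling which covers every vertex.

For $n$ divisible by $r$, let $\delta(r,t,n)$ be the supremum of $\delta(w)$ over all weightings of $K_n$ with no heavy factor. The Hajnal--Szemer\'edi theorem~\cite{HS} gives the minimum degree which forces a $K_r$-factor in an unweighted graph. Balogh, Kemkes, Lee and Young~\cite{BKLY} proposed the following weighted analogue.

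\begin{conjecture}\label{conj}
For all $r\geq2$ and $t\in(0,1]$, as $n\to\infty$ through multiples of $r$,
$$\delta(r,t,n)=\left(\frac1r+\left(1-\frac1r\right)t+o(1)\right)n.$$
\end{conjecture}

The lower bound comes from the case $s=n/r$ of the following construction (see~\cite{BKLY}). Fix a set of $s-1$ vertices. Give weight $1$ to all edges meeting this set, and weight $t'<t$ to all other edges. Every heavy clique meets the fixed set, so there is no heavy tiling of size $s$. The minimum weighted degree is $s-1+t'(n-s)$, and $t'$ can be arbitrarily close to $t$.

It was shown in~\cite{BKLY} that Conjecture~\ref{conj} holds for $r=2$, and also when $t$ is sufficiently small in terms of $r$. The same paper gives the general bound $\delta(r,t,n)\leq(1/2+t/2+o(1))n$. Balogh, Molla and Sharifzadeh~\cite{BMS} proved the conjecture for $r=3$, and Sun, Wei and Yang~\cite{SWY} proved it for $r=4$. As far as we are aware, it has remained open for every $r\geq5$. Our main result proves it for all $r$ and removes the error term.

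\begin{theorem}\label{thm:main}
For every $r\geq2$ there exists $n_0$ such that the following holds for all $t\in(0,1]$ and all $n\geq n_0$ divisible by $r$. Every weighting $w$ of $K_n$ with
$$\delta(w)\geq\frac nr-1+t\left(n-\frac nr\right)$$
has a heavy factor. Consequently $\delta(r,t,n)=n/r-1+t(n-n/r)$.
\end{theorem}

Note that $n_0$ does not depend on $t$. The construction above also governs tilings of every smaller size, up to an additive constant.

\begin{theorem}\label{thm:partial}
For every $r\geq2$ there exists $n_0$ such that the following holds for all $t\in(0,1]$ and all integers $n\geq n_0$ and $1\leq s\leq n/r$. Every weighting $w$ of $K_n$ with $\delta(w)\geq s-1+t(n-s)$ has a heavy tiling of size at least $s-r+2$. If $r-1$ divides $n-s$, then $w$ has a heavy tiling of size $s$.
\end{theorem}

\subsection{Equitable partitions of graphs with small weighted degrees}

The parameter $t$ disappears if we pass to complementary weights and rescale. A \emph{cost function} on a set $V$ assigns a nonnegative real number $c(x,y)$ to each unordered pair of distinct elements of $V$. The \emph{degree} of $x$ is $\sum_{y\neq x}c(x,y)$. The \emph{cost} $c(S)$ of a set $S$ is the total cost of the pairs inside it. We call an $r$-set \emph{cheap} if its cost is at most $r/2$. We will deduce both of the above theorems from the next one.

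\begin{theorem}\label{thm:cost}
For every $r\geq2$ there exists $k_0$ such that the following holds for all integers $k\geq k_0$. Let $c$ be a cost function on a set $V$ of size $rk$ in which all degrees are at most $k$. Then $V$ can be partitioned into cheap $r$-sets.
\end{theorem}

Equivalently, a weighted graph with $rk$ vertices and maximum degree $\Delta$ splits into $k$ parts of equal size, each of average degree at most $\Delta/k$. For comparison, the argument of Lov\'asz~\cite{Lov} gives $k$ parts of maximum degree at most $\Delta/k$, but with no control over their sizes.

Theorem~\ref{thm:cost} asks for a perfect matching in the hypergraph of cheap sets. Minimum degree theorems for hypergraph matchings do not supply one, since for $r\geq 3$ fewer than half of all $r$-sets may be cheap. (Give cost just above $r/2$ to the edges of a random graph of density just below $2/r^2$.)

\subsection{Large fractional tilings}

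An \emph{$r$-system} $(I,\mu,M)$ consists of a finite set $I$, positive numbers $(\mu_i)_{i\in I}$ with sum $r$, and a symmetric matrix $(M_{ij})_{i,j\in I}$ with nonnegative entries. Its \emph{maximum degree} is $\max_i\sum_jM_{ij}\mu_j$. The \emph{cost} of a multiset $T=\{i_1,\dots,i_q\}$ of elements of $I$ is $M(T):=\sum_{a<b}M_{i_ai_b}$. An $r$-multiset $T$ is \emph{cheap} if $M(T)\leq r/2$. We write $T(i)$ for the multiplicity of $i$ in $T$.

A \emph{fractional tiling} is a nonnegative function $f$ on the cheap $r$-multisets such that $\sum_Tf(T)T(i)\leq\mu_i$ for all $i\in I$. Its \emph{size} $\sum_Tf(T)$ is at most $1$, and $f$ is \emph{perfect} if its size equals $1$. For $Z\subseteq I$ let $\mu(Z):=\sum_{i\in Z}\mu_i$.

\begin{theorem}\label{thm:frac}
Let $r\geq2$ and $\eps\geq0$. Let $(I,\mu,M)$ be an $r$-system of maximum degree at most $1+\eps$ whose largest fractional tiling has size $\tau<1$. Then
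\begin{enumerate}[{\rm(i)}]
\item $\tau>1-(r-1)\eps$;
\item there is a set $Z\subseteq I$ such that
$$|\mu(Z)-(r-1)|\leq2r^3\eps\qquad\text{and}\qquad\sum_{i,j\in Z}M_{ij}\mu_i\mu_j\geq\frac{\mu(Z)^2}{r-1}.$$
\end{enumerate}
In particular, every $r$-system of maximum degree at most $1$ has a perfect fractional tiling.
\end{theorem}

We follow the strategy which K\"uhn, Osthus and Townsend~\cite{KOT} used for hypergraph matchings, building on work of Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS}. One replaces the fractional matching problem by its dual, and applies the degree condition at the vertices of least weight in an optimal cover. Regularity and absorption then lead back to integer matchings.

Here we apply the degree condition to a probability distribution on the vertices of weight zero. This distribution minimises a quadratic form, in the spirit of Motzkin and Straus~\cite{MS}. The main new ingredient is an exchange argument (Lemma~\ref{lem:exchange}), which shows that every tile of an optimal tiling has large cost to this distribution.

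Section~\ref{sec:tools} collects notation and standard tools. We prove the exchange lemma in Section~\ref{sec:exchange}. In Section~\ref{sec:frac} we use it to prove Theorem~\ref{thm:frac} and to rule out divisibility obstructions. Section~\ref{sec:integer} contains the proofs of Theorems~\ref{thm:main}, \ref{thm:partial} and~\ref{thm:cost}, and Section~\ref{sec:remarks} discusses a consequence and a question.

\section{Notation and tools}\label{sec:tools}

\subsection{Notation}
Given a cost function $c$ on $V$, we set $c(x,x):=0$. For $X,Y\subseteq V$ let $c(X,Y):=\sum_{x\in X}\sum_{y\in Y}c(x,y)$ and $d(X,Y):=c(X,Y)/(|X||Y|)$. So $c(X,X)=2c(X)$. We write $c(x,Y)$ for $c(\{x\},Y)$, and $T+x$ for the result of adding $x$ to a set or multiset $T$. A \emph{factor} of $X\subseteq V$ is a partition of $X$ into cheap $r$-sets. Given disjoint sets $(V_i)_{i\in I}$ and an $r$-multiset $T$ of elements of $I$, an $r$-set has \emph{type} $T$ if it has exactly $T(i)$ vertices in each $V_i$.

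We call $c$ \emph{$(r,k)$-admissible} if $|V|=rk$, all degrees are at most $k$, and every pair has cost at most $r$. In this setting $n$ always denotes $rk$. Constants implicit in $O(\cdot)$ depend only on $r$. We write $a\ll b$ to mean that $a$ is sufficiently small in terms of $b$.

\subsection{Tools}
A \emph{fractional cover} of an $r$-system is a vector $x\in[0,\infty)^I$ such that $x(T):=\sum_iT(i)x_i\geq1$ for every cheap $r$-multiset $T$. Minimising $\sum_i\mu_ix_i$ over fractional covers is the linear program dual to finding a largest fractional tiling. Duality and complementary slackness give the following.

\begin{proposition}\label{prop:duality}
Let $f$ be a largest fractional tiling of an $r$-system. Then there is a fractional cover $x$ such that $x(T)=1$ whenever $f(T)>0$, and $\sum_Tf(T)T(i)=\mu_i$ whenever $x_i>0$.
\end{proposition}

A pair of disjoint sets $X,Y\subseteq V$ is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|\leq\eps$ for all $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\geq\eps|X|$ and $|Y'|\geq\eps|Y|$.

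\begin{lemma}[Weighted Regularity Lemma]\label{lem:reg}
For all $r\geq2$ and $\eps>0$ there exists $L_0$ such that the following holds. Let $c$ be a cost function with values in $[0,r]$ on a set $W$ of size at least $L_0$. Then $W$ has a partition $V_0,V_1,\dots,V_L$ such that
\begin{enumerate}[{\rm(i)}]
\item $1/\eps\leq L\leq L_0$, $|V_0|\leq\eps|W|$ and $|V_1|=\dots=|V_L|$;
\item for each $i\geq1$, the pair $V_i,V_j$ is $\eps$-regular for all but at most $\eps L$ indices $j\notin\{0,i\}$.
\end{enumerate}
\end{lemma}

This is a standard consequence of the multicolour form of Szemer\'edi's Regularity Lemma (see~\cite{KS}). Round the costs to multiples of $\eps/4$, treat the rounded values as colours, and apply that lemma with a parameter $\eps'\ll\eps,1/r$. Then move to $V_0$ the few classes which lie in many irregular pairs. We also use a theorem of Mader~\cite{Mader}.

\begin{theorem}\label{thm:mader}
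Let $\kappa$ be a positive integer. Every graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph.
\end{theorem}

\section{An exchange lemma for cheap multisets}\label{sec:exchange}

Let $(I,\mu,M)$ be an $r$-system and let $Z\subseteq I$ be nonempty. Choose a probability distribution $\nu$ on $Z$ which minimises $\sum_{z,z'\in Z}M_{zz'}\nu_z\nu_{z'}$, and put
\begin{equation}\label{eq:def}
u:=\sum_{z,z'\in Z}M_{zz'}\nu_z\nu_{z'},\qquad a_i:=\sum_{z\in Z}M_{iz}\nu_z\quad(i\in I).
\end{equation}
If we move $\nu$ towards the point mass at $z\in Z$, the quadratic form has derivative $2(a_z-u)$. So by minimality,
\begin{equation}\label{eq:kkt}
a_z\geq u\quad\text{for all }z\in Z.
\end{equation}
Moreover, if the system has maximum degree at most $D$, then
\begin{equation}\label{eq:total}
\sum_{i\in I}\mu_ia_i=\sum_{z\in Z}\nu_z\sum_{i\in I}M_{zi}\mu_i\leq D.
\end{equation}

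For a multiset $T$ write $a(T):=\sum_iT(i)a_i$. We regard repeated elements of $T$ as distinct \emph{entries}. An entry is \emph{inner} if it lies in $Z$, and \emph{outer} otherwise. Let $p(T)$ be the number of outer entries. A \emph{$Z$-exchange} of $T$ is a multiset obtained by replacing exactly one outer entry, and any number of inner entries, by elements of $Z$.

\begin{lemma}\label{lem:exchange}
Let $T$ be a cheap $r$-multiset with $p(T)\geq1$, and suppose that no $Z$-exchange of $T$ is cheap. Then $a(T)>1$. If $p(T)\geq2$, then $a(T)>1+1/(2r^2)$.
\end{lemma}

The idea is to split $T$ into groups with one outer entry each, and to resample one group from $\nu$. When we sum over the groups, every entry of $T$ is removed exactly once. So we do not need to know how the cost of $T$ is distributed among its entries.

\begin{proof}
Let $p:=p(T)$ and $q:=r-p$. If $p=1$, then $r$ independent samples from $\nu$ always form a $Z$-exchange of $T$. Taking expectations gives $\binom r2u>r/2$. So $a(T)\geq(r-1)u>1$ by~\eqref{eq:kkt}.

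Now let $p\geq2$. Let $T^+$ be the multiset of outer entries, and put
$$\alpha:=a(T),\qquad\alpha^+:=a(T^+),\qquad b:=M(T^+).$$
Fix integers $q_1,\dots,q_p\in\{\lfloor q/p\rfloor,\lceil q/p\rceil\}$ with sum $q$. Partition the entries of $T$ uniformly at random into groups $G_1,\dots,G_p$, where $G_\ell$ consists of one outer entry and $q_\ell$ inner entries. This partition has the following two properties.
\begin{enumerate}[(a)]
\item Two outer entries never share a group, and any other two entries share a group with probability at most $1/p$.
\item The group containing any given entry has expected size at least $r/p$.
\end{enumerate}
Indeed, the probability in (a) equals $1/p$ for an inner and an outer entry. For two inner entries it is at most $(\lceil q/p\rceil-1)/(q-1)\leq1/p$. The expectation in (b) equals $r/p$ for an outer entry. For an inner entry it equals $1+\sum_\ell q_\ell^2/q\geq1+q/p=r/p$.

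Fix an outcome of the partition. Replacing the entries of $G_\ell$ by independent samples from $\nu$ always gives a $Z$-exchange of $T$. Its expected cost therefore exceeds $r/2$, that is,
$$\frac r2<M(T\setminus G_\ell)+|G_\ell|\big(\alpha-a(G_\ell)\big)+\binom{|G_\ell|}2u.$$
We sum over $\ell$. A pair of entries lies in $p-1$ of the multisets $T\setminus G_\ell$ if it is contained in a group, and in $p-2$ of them otherwise. Hence
\begin{equation}\label{eq:sum}
\frac{pr}2<(p-2)M(T)+\sum_\ell M(G_\ell)+r\alpha-\sum_\ell|G_\ell|\left(a(G_\ell)-\frac{q_\ell u}2\right).
\end{equation}
Let $v_\ell$ be the outer entry of $G_\ell$. By~\eqref{eq:kkt} we have $q_\ell u\leq a(G_\ell)-a_{v_\ell}$. So the last sum in~\eqref{eq:sum} is at least $\frac12\sum_\ell|G_\ell|(a(G_\ell)+a_{v_\ell})$. By (b), the expectation of this is at least $r(\alpha+\alpha^+)/(2p)$. By (a), the expectation of $\sum_\ell M(G_\ell)$ is at most $(M(T)-b)/p$. Since $p\geq2$ and $M(T)\leq r/2$, taking expectations in~\eqref{eq:sum} gives
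$$\frac{pr}2<\frac{(p-2)r}2+\frac{r/2-b}p+r\alpha-\frac{r(\alpha+\alpha^+)}{2p}.$$
After multiplying by $p$, this rearranges to
\begin{equation}\label{eq:first}
b+\frac r2\alpha^+<\left(rp-\frac r2\right)(\alpha-1).
\end{equation}
In particular $\alpha>1$.

For the stronger bound we use a second exchange. Replace one outer entry and all $q$ inner entries by independent samples from $\nu$. Since $qu\leq\alpha-\alpha^+$ and $q+1\leq r-1$, we obtain
$$\frac r2<b+(q+1)\alpha^++\binom{q+1}2u\leq b+\frac{q+1}2(\alpha+\alpha^+)\leq\frac{r-1}2\alpha+b+\frac r2\alpha^+.$$
Together with~\eqref{eq:first}, this yields $1/2<(rp-1/2)(\alpha-1)\leq r^2(\alpha-1)$.
\end{proof}

\section{Degree conditions for fractional tilings}\label{sec:frac}

We first apply Lemma~\ref{lem:exchange} to the set on which an optimal cover vanishes.

\begin{proof}[\bf Proof of Theorem~\ref{thm:frac}]
Let $f$ be a fractional tiling of size $\tau$, let $x$ be given by Proposition~\ref{prop:duality}, and let $Z:=\{i\in I:x_i=0\}$. The numbers $e_i:=\mu_i-\sum_Tf(T)T(i)$ are nonnegative, vanish outside $Z$, and sum to $r(1-\tau)>0$. So $Z$ is nonempty, and we may define $\nu$, $u$ and $a$ as in~\eqref{eq:def}.

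Since $x$ is a fractional cover, no $r$-multiset of elements of $Z$ is cheap. Considering $r$ independent samples from $\nu$, we see that $\binom r2u>r/2$. Thus
\begin{equation}\label{eq:u}
u>\frac1{r-1}.
\end{equation}
Suppose that $f(T)>0$. Then $x(T)=1$, so $p(T)\geq1$. Every $Z$-exchange $T'$ of $T$ satisfies $x(T')<1$, and so is not cheap. Hence Lemma~\ref{lem:exchange} applies to $T$. Let $\tau_2$ be the sum of $f(T)$ over all $T$ with $p(T)\geq2$. By~\eqref{eq:kkt}, \eqref{eq:total} and~\eqref{eq:u},
$$1+\eps\geq\sum_i\mu_ia_i=\sum_Tf(T)a(T)+\sum_{i\in Z}e_ia_i>\tau+\frac{\tau_2}{2r^2}+\frac{r(1-\tau)}{r-1}.$$
Equivalently,
$$\frac{1-\tau}{r-1}+\frac{\tau_2}{2r^2}<\eps.$$
This proves (i), and shows that $\tau_2<2r^2\eps$.

Next, $r-\mu(Z)=\sum_Tf(T)p(T)$. This is at least $\tau>1-r\eps$ and at most $\tau+r\tau_2<1+2r^3\eps$, which gives the first inequality in (ii). For the second, compare $\nu$ with the distribution $(\mu_i/\mu(Z))_{i\in Z}$ and use~\eqref{eq:u}.
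\end{proof}

Our second application finds two cheap multisets which differ in a single entry. In the terminology of Keevash and Mycroft~\cite{KM}, their difference is a transferral.

\begin{lemma}\label{lem:transferral}
Let $r\geq3$ and $\eps_0:=1/(20r^3)$. Let $(I,\mu,M)$ be an $r$-system of maximum degree at most $1+\eps_0$, with $|I|\geq2$. Then there are distinct $i,j\in I$ and an $(r-1)$-multiset $R$ such that $R+i$ and $R+j$ are both cheap.
\end{lemma}

\begin{proof}
Suppose not. Choose $z\in I$ with $\mu_z\leq r/2$ and let $Z:=\{z\}$. Then $u=M_{zz}$ and $a_i=M_{iz}$ in~\eqref{eq:def}.

Suppose first that $u\leq1/(r-1)$, so that $r$ copies of $z$ form a cheap multiset. Replacing one of them by any $i\neq z$ gives a multiset which is not cheap. So $\binom{r-1}2u+(r-1)a_i>r/2$, that is,
$$a_i>g(u):=\frac r{2(r-1)}-\frac{r-2}2u.$$
Note that $g(u)\geq1/(r-1)\geq u$. Also, $u+g(u)$ is an affine function of $u$, so its minimum on $[0,1/(r-1)]$ is attained at an endpoint. As $\mu_z\leq r/2$, we get
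$$\sum_i\mu_ia_i\geq\frac r2\big(u+g(u)\big)\geq\min\left\{\frac{r^2}{4(r-1)},\frac r{r-1}\right\}.$$
The minimum is $9/8$ for $r=3$ and $r/(r-1)$ for $r\geq4$. This contradicts~\eqref{eq:total}.

So $u>1/(r-1)$. Then every cheap $T$ has $p(T)\geq1$, and by our assumption it has no cheap $Z$-exchange. By Theorem~\ref{thm:frac} there is a fractional tiling $f$ of size $\tau\geq1-(r-1)\eps_0\geq19/20$. The sum of $f(T)$ over all $T$ with $p(T)=1$ is at most $\mu_z/(r-1)\leq3/4$. So the sum over all $T$ with $p(T)\geq2$ is at least $1/5$. Lemma~\ref{lem:exchange} now gives
$$\sum_i\mu_ia_i\geq\sum_Tf(T)a(T)\geq1-(r-1)\eps_0+\frac1{10r^2}>1+\eps_0,$$
which again contradicts~\eqref{eq:total}.
\end{proof}

\section{Constructing factors from fractional tilings}\label{sec:integer}

Theorem~\ref{thm:frac}(ii) singles out one structure, which we will treat separately.

\begin{definition}[Extremal cost functions]
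An $(r,k)$-admissible cost function on $V$ is \emph{$\rho$-extremal} if there is a set $B_0\subseteq V$ with $\big||B_0|-(r-1)k\big|\leq\rho k$ and $c(B_0,B_0)\geq(1-\rho)k|B_0|$.
\end{definition}

\subsection{Almost perfect tilings}
In the non-extremal case we can cover almost all vertices, even after a small set has been put aside. The rounding step is the one used in~\cite[Section~5]{KOT}.

\begin{lemma}\label{lem:almost}
Suppose that $1/k\ll\xi\ll\gamma\ll\rho\ll1/r$. Let $c$ be an $(r,k)$-admissible cost function on $V$ which is not $\rho$-extremal. Then every $W\subseteq V$ with $|W|\geq(1-\gamma)n$ contains disjoint cheap $r$-sets which cover all but at most $\xi n$ of its vertices.
\end{lemma}

\begin{proof}
Choose $\eps$ with $1/k\ll\eps\ll\xi$ and apply Lemma~\ref{lem:reg} to $W$. Let $m:=|V_1|$ and $\lambda:=mL/n$, so that $1-\gamma-\eps\leq\lambda\leq1$. For $i,j\in I:=\{1,\dots,L\}$ let $d_{ij}:=d(V_i,V_j)$ and $\mu_i:=r/L$. Thus $m=\lambda k\mu_i$. Put $M_{ij}:=d_{ij}+\eps$ if $i\neq j$ and the pair $V_i,V_j$ is $\eps$-regular, and $M_{ij}:=r$ otherwise. Then $M_{ij}\geq d_{ij}$, and for every $i$ we have
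$$\sum_jd_{ij}\mu_j\leq\frac km\cdot\frac rL=\frac1\lambda,\qquad\sum_j(M_{ij}-d_{ij})\mu_j\leq\big(\eps L+r(\eps L+1)\big)\frac rL\leq3r^2\eps.$$
So the $r$-system $(I,\mu,M)$ has maximum degree at most $1+2\gamma$.

Suppose that it has no perfect fractional tiling. Let $Z$ be given by Theorem~\ref{thm:frac}(ii) and put $B_0:=\bigcup_{i\in Z}V_i$. Then $|B_0|=\lambda k\mu(Z)=(r-1+O(\gamma))k$ and
$$c(B_0,B_0)=\lambda^2k^2\sum_{i,j\in Z}d_{ij}\mu_i\mu_j\geq\lambda^2k^2\left(\frac{\mu(Z)^2}{r-1}-3r^3\eps\right)=(r-1+O(\gamma))k^2.$$
As $\gamma\ll\rho$, this means that $c$ is $\rho$-extremal, a contradiction.

So there is a perfect fractional tiling $f$. We greedily choose disjoint cheap $r$-sets, taking $\lfloor(1-\eps)f(T)mL/r\rfloor$ of type $T$ for each cheap multiset $T$. In total this requires at most $(1-\eps)m$ vertices of each $V_i$, so at least $\eps m\geq r$ of them are unused at every step. A uniformly random set of type $T$ among the unused vertices then has expected cost at most $M(T)\leq r/2$. Hence a cheap set is always available. The chosen sets cover at least $(1-\eps)mL-rL^r\geq|W|-\xi n$ vertices.
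\end{proof}

\subsection{Absorbing sets}
To cover the remaining vertices we use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The connectors below go back to Lo and Markstr\"om~\cite{LM}, and the merging of parts along a transferral follows Han~\cite{Han}. Assembling absorbers along a template of bounded degree is an idea of Montgomery~\cite{Mon}, which Nenadov and Pehova~\cite{NP} applied to factors.

\begin{definition}[Linked sets]
A \emph{connector} for distinct $x,y\in V$ is a set $C\subseteq V\setminus\{x,y\}$ such that both $C+x$ and $C+y$ have factors. A set $X\subseteq V$ is \emph{$h$-linked} if, for all distinct $x,y\in X$ and all $F\subseteq V$ with $|F|\leq n/h$, there is a connector for $x,y$ which has size at most $h$ and is disjoint from $F$.
\end{definition}

An $h$-linked set is also $h'$-linked for all $h'\geq h$. For $v\in V$ let $N(v)$ be the family of $(r-1)$-sets $R\subseteq V\setminus\{v\}$ such that $R+v$ is cheap. If $c$ is $(r,k)$-admissible, then a uniformly random $r$-set containing $v$ has expected cost at most $\binom r2k/(n-2)=(r-1)/2+O(1/k)$. So for large $k$, Markov's inequality gives
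\begin{equation}\label{eq:link}
|N(v)|\geq\pi\binom n{r-1},\qquad\text{where }\pi:=\frac1{2r}.
\end{equation}

\begin{lemma}\label{lem:linked}
Let $r\geq3$ and $\beta:=1/(60r^3)$. There exists $h=h(r)$ such that, for large $k$, every $(r,k)$-admissible cost function has an $h$-linked set of size at least $(1-\beta)n$.
\end{lemma}

\begin{proof}
Let $\beta':=\pi^2\beta/16$. We first show that every set $Y$ of at least $\beta n$ vertices contains an $h_1$-linked set of size at least $\beta'n$, for some $h_1=h_1(r)$.

Form a graph on $Y$ by joining $x$ and $y$ whenever $|N(x)\cap N(y)|\geq\frac12\pi^2\binom n{r-1}$. For such a pair, every member of $N(x)\cap N(y)$ is a connector, and some member avoids any given set of at most $\pi^2n/(4r)$ vertices. By~\eqref{eq:link} and the Cauchy--Schwarz inequality, the average of $|N(x)\cap N(y)|$ over $(x,y)\in Y^2$ is at least $\pi^2\binom n{r-1}$. So our graph has average degree at least $\pi^2|Y|/2-1\geq4\lceil\beta'n\rceil$. By Theorem~\ref{thm:mader} it has a $\lceil\beta'n\rceil$-connected subgraph. Let $X$ be the vertex set of this subgraph, so $|X|\geq\beta'n$.

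Let $h_1$ be large, let $x,y\in X$ be distinct, and let $|F|\leq n/h_1$. After deleting $F\setminus\{x,y\}$, the subgraph is still connected and has minimum degree at least $\beta'n/2$. Take a shortest path from $x$ to $y$ in it. Every vertex has at most three neighbours on this path, so the path has at most $6/\beta'$ vertices. Greedily choose disjoint connectors of size $r-1$ for its edges, avoiding $F$ and the path. Together with the interior vertices of the path, they form a connector for $x,y$ of size at most $6r/\beta'\leq h_1$. So $X$ is $h_1$-linked.

Applying this repeatedly, we obtain disjoint $h_1$-linked sets of size at least $\beta'n$ whose union $V'$ has size at least $(1-\beta)n$. There are at most $1/\beta'$ of them. So it suffices to prove the following claim, and to apply it at most $1/\beta'$ times.

\smallskip
\noindent\emph{Claim. Suppose that $V'$ is partitioned into $h$-linked sets $X_1,\dots,X_q$ of size at least $\beta'n$, where $q\geq2$ and $k$ is large in terms of $h$ and $r$. Then the union of some two parts is $h'$-linked, for some $h'=h'(h,r)$.}
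\smallskip

Put $\mu_i:=r|X_i|/|V'|$ and $M_{ij}:=(1+\beta)d(X_i,X_j)$. This $r$-system has maximum degree at most $(1+\beta)/(1-\beta)\leq1+3\beta$. So Lemma~\ref{lem:transferral} gives cheap multisets $R+i$ and $R+j$ with $i\neq j$.

If we delete at most $\beta\beta'n/4$ vertices, then there remains a cheap set of any given cheap type. Indeed, choose a set of this type uniformly at random among the remaining vertices. A pair of its vertices taken from $X_a$ and $X_b$ (possibly with $a=b$) has expected cost at most $d(X_a,X_b)/(1-\beta/3)^2\leq M_{ab}$.

Now let $h'$ be large, let $x\in X_i$ and $y\in X_j$, and let $|F|\leq n/h'$. Choose disjoint cheap sets $S=\{x',s_1,\dots,s_{r-1}\}$ and $S'=\{y',s'_1,\dots,s'_{r-1}\}$ of types $R+i$ and $R+j$ which avoid $F\cup\{x,y\}$. Here $x'\in X_i$, $y'\in X_j$, and $s_\ell,s'_\ell$ lie in the same part for each $\ell$. Greedily choose disjoint connectors of size at most $h$ for the $r+1$ pairs $xx'$, $yy'$ and $s_\ell s'_\ell$, avoiding $F\cup S\cup S'\cup\{x,y\}$. Let $C$ be the union of $S$, $S'$ and these connectors. To obtain a factor of $C+x$, use $S$, and cover each of $x,y',s'_1,\dots,s'_{r-1}$ together with its connector. By symmetry $C+y$ has a factor too. Since $|C|\leq2r+(r+1)h\leq h'$, the set $X_i\cup X_j$ is $h'$-linked.
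\end{proof}

\begin{lemma}\label{lem:absorb}
Suppose that $r\geq3$ and $1/k\ll\xi\ll\gamma,1/r$. For every $(r,k)$-admissible cost function on $V$ there is a set $Q\subseteq V$ of size at most $\gamma n$ with the following property. If $P\subseteq V\setminus Q$, $|P|\leq\xi n$ and $r$ divides $|P\cup Q|$, then $P\cup Q$ has a factor.
\end{lemma}

\begin{proof}
Let $V'$ be the $h$-linked set given by Lemma~\ref{lem:linked}, where we may assume that $h\geq2r$. Choose $\sigma$ with $\xi\ll\sigma\ll\gamma,1/h$.

An \emph{absorber} for an $r$-set $S$ is a set $C$, disjoint from $S$, such that both $C$ and $C\cup S$ have factors. Every $r$-set $S\subseteq V'$ has an absorber of size at most $r(h+1)$ which avoids any given set $F$ of at most $n/(2h)$ vertices. To see this, note that $V'\setminus(F\cup S)$ has more than $(r-1)k$ vertices. So its pairs have average cost at most $1/(r-1)$, and it contains a cheap set $S'$. Pair up the vertices of $S$ with those of $S'$, and choose disjoint connectors of size at most $h$ for these pairs, avoiding $F\cup S\cup S'$. The union of $S'$ and the connectors is the required absorber.

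Let $m:=\lfloor\sigma n\rfloor$. Choose disjoint $(r-1)$-sets $R_1,\dots,R_m\subseteq V'$ one after another, each uniformly at random among the vertices not yet used. Let $v\in V$. By~\eqref{eq:link}, whatever the earlier choices, the next set belongs to $N(v)$ with probability at least $\pi-(r-1)(\beta+r\sigma)\geq\pi/2$. By Chernoff's inequality and a union bound, we can fix these sets so that every $N(v)$ contains at least $\pi m/4\geq\xi n$ of them.

Let $X:=R_1\cup\dots\cup R_m$ and choose $Y\subseteq V'\setminus X$ with $|Y|=|X|$. List $X\cup Y$ in a sequence which alternates between $X$ and $Y$. Call an $r$-set \emph{short} if it lies within $2r$ consecutive terms. There are $O(\sigma n)$ short sets. So we can greedily choose pairwise disjoint absorbers $C_S\subseteq V\setminus(X\cup Y)$, one for each short set $S$. Let $Q$ be the union of $X$, $Y$ and all these absorbers. Then $|Q|=O(\sigma n)\leq\gamma n$.

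Given $P$, assign to the vertices $v\in P$ distinct sets $R_\ell\in N(v)$, and use the cheap sets $R_\ell+v$. Each $|C_S|$ is divisible by $r$, and hence so is the number of vertices left in $X\cup Y$. Cut these vertices, in order, into blocks of size $r$. No vertex of $Y$ has been removed, so every block is short. Now use a factor of $C_S\cup S$ for each block $S$, and a factor of $C_S$ for every other short set $S$.
\end{proof}

\subsection{The extremal case}
This is the only case in which we need the exact degree bound. Most of the cheap sets will be obtained by extending a partition of the larger side into $(r-1)$-sets.

\begin{lemma}\label{lem:extremal}
Let $r\geq3$ and assume that Theorem~\ref{thm:cost} holds for $r-1$. Suppose that $1/k\ll\rho\ll1/r$, and let $c$ be a $\rho$-extremal $(r,k)$-admissible cost function on $V$. Then $V$ has a factor.
\end{lemma}

\begin{proof}
Let $B_0$ witness that $c$ is $\rho$-extremal. Put $A_0:=V\setminus B_0$, $\eta:=\sqrt\rho$ and $\theta:=1/(4r)$. We have
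$$c(A_0,B_0)\leq\sum_{v\in B_0}\big(k-c(v,B_0)\big)\leq\rho kn.$$
So the sets
$$A_1:=\{v\in A_0:c(v,B_0)\leq\eta k\},\qquad B_1:=\{v\in B_0:c(v,B_0)\geq(1-\eta)k\}$$
omit at most $\eta n$ vertices of $A_0$ and of $B_0$ respectively. Call the omitted vertices \emph{exceptional}. Let
$$B:=\{v\in V:c(v,B_0)\geq(1-\theta)k\},\qquad A:=V\setminus B.$$
Then $A_1\subseteq A$ and $B_1\subseteq B$, so $s:=\big||A|-k\big|=O(\eta k)$.

In Steps 1 and 2 we remove $O(\eta k)$ disjoint cheap sets. At any moment, let $A'$ and $B'$ denote the sets of unused vertices of $A_1$ and $B_1$. Thus $|A'|=(1+O(\eta))k$ and $|B'|=(r-1+O(\eta))k$ throughout. It follows that the average cost of a pair is at most $1+O(\eta)$ inside $A'$, at most $1/(r-1)+O(\eta)$ inside $B'$, and $O(\eta)$ between $A'$ and $B'$.

\smallskip
\noindent\emph{Step 1: balancing the two sides.} We remove $s$ cheap sets so that exactly $k-s$ vertices of $A$ remain.

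Suppose that $|A|=k+s$. A random set with two vertices in $A'$ and $r-2$ in $B'$ has expected cost at most
$$1+\frac1{r-1}\binom{r-2}2+O(\eta)=\frac r2-\frac{r-2}{r-1}+O(\eta)<\frac r2.$$
So we can greedily remove $s$ cheap sets of this form.

Suppose instead that $|A|=k-s$. We need $s$ disjoint cheap sets inside $B$. Assume that we have found $i<s$ of them, with union $F$, and let $B^*:=B\setminus F$. Then
$$(r-1)(k-i)+1\leq|B^*|=(r-1)k+s-ri\leq r(1-2\theta)k.$$
Every pair has cost at most $r$, and $|B_0\setminus B^*|=O(\eta k)$. So each $v\in F$ satisfies $c(v,B^*)\geq(1-2\theta)k$. Therefore
$$c(B^*,B^*)\leq k|B^*|-c(F,B^*)\leq k|B^*|-ri(1-2\theta)k\leq(k-i)|B^*|.$$
Thus the pairs in $B^*$ have average cost at most $(k-i)/(|B^*|-1)\leq1/(r-1)$, and $B^*$ contains another cheap set.

\smallskip
\noindent\emph{Step 2: covering the exceptional vertices.} Consider the uncovered exceptional vertices $v$ in turn. If $v\in A$, add $r-1$ random vertices of $B'$ to $v$. The resulting set has expected cost at most
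$$(1-\theta)+\frac1{r-1}\binom{r-1}2+O(\eta)=\frac r2-\theta+O(\eta)<\frac r2.$$
If $v\in B$, then $c(v,A_0)\leq\theta k$. In this case add one random vertex of $A'$ and $r-2$ random vertices of $B'$. The expected cost is at most $\theta+\binom{r-1}2/(r-1)+O(\eta)<r/2$. In both cases we can remove a cheap set which contains $v$ and has exactly one vertex in $A$.

\smallskip
\noindent\emph{Step 3: completing the factor.} The uncovered vertices are now those of $A'\cup B'$, where $|A'|=k'$ and $|B'|=(r-1)k'$ for some $k'=(1-O(\eta))k$. Apply Theorem~\ref{thm:cost} for $r-1$ to the cost function $(k'/k)c$ on $B'$. We obtain a partition of $B'$ into $k'$ sets $R$ of size $r-1$, each with
$$c(R)\leq\frac k{k'}\cdot\frac{r-1}2\leq\frac r2-\frac14.$$
Form a bipartite graph between $A'$ and these sets by joining $v$ to $R$ if $c(v,R)\leq1/4$. In this case $R+v$ is cheap. By the definitions of $A_1$ and $B_1$, we have $c(v,B')\leq\eta k$ for all $v\in A'$, and $c(A',R)\leq r\eta k$ for all $R$. So every vertex of the bipartite graph has at most $4r\eta k<k'/2$ non-neighbours on the other side. By Hall's theorem there is a perfect matching, and this completes the factor.
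\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\bf Proof of Theorem~\ref{thm:cost}]
We use induction on $r$. If $r=2$, then each vertex lies in at most $k-1$ pairs of cost greater than $1$. So the cheap pairs form a graph on $2k$ vertices with minimum degree at least $k$, which has a perfect matching by Dirac's theorem.

Let $r\geq3$. Replacing $c$ by $\min\{c,r\}$ does not change which $r$-sets are cheap, so we may assume that $c$ is $(r,k)$-admissible. Choose constants with $1/k_0\ll\xi\ll\gamma\ll\rho\ll1/r$. If $c$ is $\rho$-extremal, we are done by Lemma~\ref{lem:extremal}. Otherwise let $Q$ be given by Lemma~\ref{lem:absorb}. By Lemma~\ref{lem:almost}, there are disjoint cheap sets in $V\setminus Q$ which cover all of it except for a set $P$ of at most $\xi n$ vertices. Since $r$ divides $n$, it also divides $|P\cup Q|$. So $P\cup Q$ has a factor, and hence so does $V$.
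\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:main} and~\ref{thm:partial}]
Let $n\geq n_0:=rk_0$, let $1\leq s\leq n/r$, and suppose that $\delta(w)\geq s-1+t(n-s)$. If $t=1$, then all edges have weight $1$ and the conclusions are clear. Otherwise define
$$c:=\frac{1-w}{(r-1)(1-t)}.$$
An $r$-set is cheap precisely when it spans a heavy clique. All degrees of $c$ are at most
$$\frac{n-1-\delta(w)}{(r-1)(1-t)}\leq\frac{n-s}{r-1}\leq k:=\left\lceil\frac{n-s}{r-1}\right\rceil.$$
Since $s\leq n/r$, we have $rk\geq n$, and so $k\geq k_0$. Add $rk-n$ new vertices, give cost $0$ to all pairs meeting them, and apply Theorem~\ref{thm:cost}. At least $k-(rk-n)=n-(r-1)k$ of the resulting cheap sets contain no new vertex. This number is at least $s-r+2$, and it equals $s$ if $r-1$ divides $n-s$. This proves Theorem~\ref{thm:partial}.

If $s=n/r$, then $n-s=(r-1)s$, so we obtain a heavy factor. The construction in Section~\ref{sec:intro} gives the matching lower bound on $\delta(r,t,n)$. This proves Theorem~\ref{thm:main}.
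\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} also solves the corresponding problem for any graph $H$ with $r$ vertices and at least one edge. Call a copy of $H$ heavy if its edges have average weight at least $t$. By averaging over all placements of $H$, every heavy $K_r$ contains a heavy copy of $H$. On the other hand, the construction in Section~\ref{sec:intro} with $s=n/r$ has no factor consisting of heavy copies of $H$. So for large $n$ divisible by $r$, the threshold for such a factor is exactly $n/r-1+t(n-n/r)$. In particular, it depends on $H$ only through its number of vertices.

Our value of $k_0$ comes from the Regularity Lemma, whereas Theorem~\ref{thm:frac} has no size restriction. We do not know whether Theorem~\ref{thm:cost} holds for all $k\geq1$ when $r\geq3$.

\end{document}
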